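\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,tikz,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fW}{\mathfrak{W}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
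\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Matings, correspondences, and a map of trees]{Matings, holomorphic correspondences, and\\ a map of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mj and Mukherjee proved that a large class of genus zero orbifolds can be mated with hyperbolic polynomials, and that the matings are algebraic correspondences. We give a short proof that uses no David extension, integrability or removability theorem. The gluing map is extended to the disk by an explicit formula, which sends the $d$-adic tree to the tree of a Hecke group. This extension respects the dynamics off finitely many wedges, so the mating is a uniform limit of ordinary quasiconformal deformations of the polynomial. Uniqueness follows from Morera's theorem. The proof applies to every hyperbolic polynomial with connected Julia set.
\end{abstract}

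\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rational maps and Kleinian groups behave so much alike that Fatou \cite{Fat29} proposed to study both as algebraic correspondences. Sullivan \cite{Sul85} later made the analogy systematic. Bullett and Penrose \cite{BP94} found the first correspondences that act like a polynomial on one part of the sphere and like the modular group on the rest. Bullett and Ha\"issinsky \cite{BH07} obtained many more by pinching. Mj and Mukherjee \cite{MM25} then constructed such matings for a whole class of genus zero orbifolds.

The analytic difficulty is that cusps of the group must be glued to repelling periodic points, so the gluing map is not quasisymmetric. The proof in \cite{MM25} overcomes this with
\begin{enumerate}
\item the David extension theorem for circle conjugacies \cite[Theorem~4.12]{LMMN25};
\item the John property of the basin of infinity, which carries the extension to the plane of the polynomial;
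\item the integrability and factorization theorems for David maps \cite{Dav88,AIM09};
\item the Jones--Smirnov removability theorem \cite{JS00}, and the persistence of removability under David maps \cite{LMMN25}.
\end{enumerate}
Later work has simplified the algebraic half of the argument and enlarged its scope \cite{LLM24,MV25}. As far as we know, the analytic half still rests on David surgery; see the recent accounts in \cite[\S2.3]{LMM26a} and \cite[\S1]{LMM26b}. (The quasiconformal surgery of \cite{BLLM24} starts from parabolic rational maps in place of polynomials.)

\begin{question}
Is the measurable Riemann mapping theorem enough to construct these matings?
\end{question}

We show that it is. None of (1)--(4), and no result of \cite{MM25}, is used below.

\subsection*{The class of orbifolds}
Let $\cS$ consist of the finite area hyperbolic orbifolds of genus zero that have one or more punctures, no more than one cone point of order two, and no more than one cone point of higher order. For $\Sigma\in\cS$, let $n$ be this higher order if it occurs, and let $n=1$ otherwise. Put
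$$
d=d(\Sigma):=1-2n\,\chi_{\mathrm{orb}}(\Sigma).
$$

\subsection*{Conformal matings}
The group of $\Sigma$ is encoded by its \emph{factor Bowen--Series map} $A$, which covers the circle with degree $d$ (Section~\ref{fbs_sec}). A conformal mating is a partially defined holomorphic map of the sphere that combines $A$ with a polynomial (Definition~\ref{mating_def}).

\begin{thmx}[Conformal matings]\label{thmA}
Let $\Sigma\in\cS$, and let $P$ be a hyperbolic polynomial of degree $d(\Sigma)$ with connected Julia set. Then $P$ and $A$ have a conformal mating, and any two such matings are M\"obius conjugate.
\end{thmx}

\subsection*{From conformal matings to correspondences}
The main theorem recovers the whole group.

\begin{thmx}[Matings as correspondences]\label{thmB}
Let $\Sigma$ and $P$ be as in Theorem~\ref{thmA}. There are a compact, simply connected, possibly nodal Riemann surface $\fW$, a conformal involution $\eta$ of $\fW$, and a holomorphic map $R:\fW\to\Chat$ of degree $d+1$, such that the $d{:}d$ algebraic correspondence
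$$
\fC:=\overline{\{(u,v)\in\fW\times\fW:\ R(v)=R(\eta(u)),\ v\neq\eta(u)\}}
$$
has an invariant partition $\fW=\widetilde\cT\sqcup\widetilde\cK$ with the following properties.
\begin{enumerate}
\item The grand orbits of $\fC$ in $\widetilde\cT$ are the orbits of a properly discontinuous group of conformal automorphisms isomorphic to $\Z/2\Z\ast\Z/(d+1)\Z$. The quotient orbifold is biholomorphic to $\Sigma$.
\item $\widetilde\cK=\widetilde\cK_1\cup\widetilde\cK_2$, where $\widetilde\cK_1\cap\widetilde\cK_2$ is finite. A forward branch of $\fC$ preserves $\widetilde\cK_1$, and a backward branch preserves $\widetilde\cK_2$. Each is conjugate to $P:\cK(P)\to\cK(P)$ by a homeomorphism that is conformal on the interior.
\end{enumerate}
If the Julia set is a Jordan curve, in particular if $P$ lies in the principal hyperbolic component, then $\fW=\Chat$, the map $R$ is rational, and $\fC$ is the curve
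\begin{equation}\label{corr_eqn}
\frac{R(w)-R(1/z)}{w-1/z}=0.
\end{equation}
\end{thmx}

These statements are not new. They contain Theorems A and B of \cite{MM25} and the extensions in \S3.2 and \S5.2 of that paper. There, Theorem~\ref{thmB} is proved for real-symmetric hyperbolic components. The restriction was removed in \cite{LLM24}, which also treats non-hyperbolic polynomials that we do not consider.

\subsection*{A Bers slice}
For completeness we also deduce the remaining theorem of \cite{MM25}. Nothing else depends on it.

\begin{thmx}[Bers slice]\label{thmC}
Let $\Sigma\in\cS$ and $L=\dim_\C\mathrm{Teich}(\Sigma)$. There is a family of correspondences of the form \eqref{corr_eqn}, parametrized by $\C^L$, such that mating with $z^d$ maps $\mathrm{Teich}(\Sigma)$ biholomorphically onto an open subset of $\C^L$.
\end{thmx}

\subsection*{The method, and earlier work}
The new ingredient is Lemma~\ref{tree_lem}. It extends the gluing map to the disk by one formula, from which both a logarithmic bound on the dilatation and equivariance can be read off. Equivariance is what shortens the proof. The truncated Beltrami coefficients are invariant under $P$ off finitely many wedges, so the approximate matings are already holomorphic across the Julia set, away from finitely many points. Holomorphy survives uniform limits. Hence we need neither regularity of the limiting homeomorphism nor removability of the limit set.

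Several ideas are borrowed. Opening a wedge into a half-plane is the local model of Ha\"issinsky's parabolic surgery \cite{Hai98}. Circle maps are extended cell by cell over the complement of a dual tree in \cite{KM08,SWW22}; see \cite{PZ04} for a related use of cells. Lemma~\ref{compact_lem} is the classical length--area step in the theorems of Lehto and David \cite{Leh70,Dav88}. Our uniqueness proof is an elementary version of the rigidity arguments of \cite{PR99,Hai01}, which build on \cite{HK95}. The doubling in Section~\ref{unif_sec} is the welding construction of \cite{LLM24,MV25}. Sections~\ref{corr_sec} and~\ref{bers_sec} follow the outline of \cite{MM25}.

\smallskip
\noindent\textbf{Notation and convention.}
\begin{itemize}
\item $K_u$ is the pointwise dilatation of a map $u$. \emph{Conformal} means injective and holomorphic.
\item $\cK(P)$ and $\cJ(P)$ are the filled Julia set and the Julia set.
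\item We use these standard facts about a hyperbolic $P$ with connected Julia set \cite{Mil06}. The closure of the finite critical orbits lies in $\Int\cK(P)$. Cycles in $\cJ(P)$ are repelling. On all sufficiently small disks centered on $\cJ(P)$, the branches of $P^{-k}$ are univalent and their images shrink to points. The B\"ottcher map extends continuously to the circle.
\end{itemize}

\section{Factor Bowen--Series maps}\label{fbs_sec}

We recall the map $A$ from \cite{MM25}, writing it in terms of a Hecke group. We then build an explicit conjugacy between $w^d$ and $A$.

\subsection{The group and the map}\label{group_subsec}
Suppose that $\Sigma$ has $\delta_1$ punctures and $\delta_2\in\{0,1\}$ cone points of order two. Put $p=2\delta_1+\delta_2-2$ and $N=np$. Then $\chi_{\mathrm{orb}}(\Sigma)=1/n-p/2$, so $N=d+1\geq3$.

Let $t$ be the rotation of $\D$ by $2\pi/N$, and let $\Pi_0$ be the ideal polygon with vertices $v_j=t^j(1)$. Let $C_j$ be its side from $v_j$ to $v_{j+1}$. The \emph{pocket} $D_j^0\subset\overline\D$ is the closed half-plane cut off from $\Pi_0$ by $C_j$. Let $s$ be the half-turn about the point of $C_0$ nearest to $0$. The Hecke group
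$$
G=\langle s\rangle\ast\langle t\rangle\cong\Z/2\Z\ast\Z/N\Z
$$
is a Fuchsian lattice, and the $G$-translates of $\Pi_0$ tile $\D$.

Put $\omega=t^p$, and $j^*=p-1-j$ for $0\leq j<p$. The map $t^{j^*}st^{-j}$ carries $C_j$ to $C_{j^*}$. By Poincar\'e's polygon theorem, these $p$ maps and $\omega$ generate a group $\Gamma_0$ whose quotient has genus zero, $\lfloor p/2\rfloor+1$ punctures, a cone point of order two if $p$ is odd, and a cone point of order $n$ if $n>1$. This is the signature of $\Sigma$. Hence there is a quasiconformal homeomorphism $\psi$ of $\overline\D$ such that $\Gamma=\psi\Gamma_0\psi^{-1}$ is Fuchsian and $\D/\Gamma\cong\Sigma$. We normalize $\psi$ to fix $0$ and $1$; it then commutes with $\omega$. Set
$$
\Pi=\psi(\Pi_0),\qquad D_j=\psi(D_j^0),\qquad g_j=\psi\, t^{j^*}st^{-j}\,\psi^{-1},\qquad \xi(w)=w^n.
$$
Then $g_{j^*}=g_j^{-1}$, and $g_j$ maps $D_j$ onto the closure of $\overline\D\setminus D_{j^*}$.

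\begin{definition}
The \emph{factor Bowen--Series map} $A:\overline\D\setminus\xi(\Int\Pi)\to\overline\D$ is given by $A\circ\xi=\xi\circ g_j$ on $D_j$, for $0\leq j<p$.
\end{definition}

The pieces agree at the ideal vertices, so $A$ is continuous. It is holomorphic in the interior of its domain, and it is an involution on $\xi(\partial\Pi)$. In \cite{MM25}, $\psi$ is chosen so that $\Pi$ has geodesic sides. Any choice will do here.

\subsection{A map of trees}
Let $Y$ be the closed upper half-plane modulo $z\mapsto z+N$, together with the point $i\infty$. The coordinate $e^{2\pi iz/N}$ makes $Y$ a closed disk. Consider the sawtooth region
$$
\mathfrak S=\{z:\ \operatorname{Im}z\geq2\dist(\operatorname{Re}z,\Z)\}\cup\{i\infty\}.
$$
It is invariant under $z\mapsto z+1$, and $z\mapsto dz$ maps it into itself.

\begin{lemma}\label{tree_lem}
There is a homeomorphism $h:Y\to\overline\D$, locally quasiconformal in the interior and with $h(0)=1$, such that
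\begin{enumerate}
\item $K_h(z)\leq C\left(1+\log^+(1/\operatorname{Im}z)\right)$;
\item $h(z+1)=t(h(z))$;
\item if $0\leq\operatorname{Re}z\leq1$ and $dz\notin\mathfrak S$, then $h(z)\in D_0^0$ and $h(dz+1)=s(h(z))$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.5]
\fill[gray!40] (0.5,0)--(0.25,0.5)--(0.5,1)--(0.75,0.5)--cycle;
\fill[gray!15] (1,0)--(0.5,1)--(0.5,1.3)--(1.5,1.3)--(1.5,1)--cycle;
\draw (-0.05,0)--(2.05,0);
\draw (0.5,1)--(0.5,1.3) (1.5,1)--(1.5,1.3);
\foreach \a/\m in {1/1,0.5/3,0.25/7,0.125/15,0.0625/31}{
 \foreach \k in {0,...,\m}{
  \draw ({(\k+0.25)*\a},{\a/2})--({(\k+0.5)*\a},\a)--({(\k+0.75)*\a},{\a/2});}}
\node[below] at (0,0) {$0$};\node[below] at (1,0) {$1$};\node[below] at (2,0) {$2$};
\node at (0.5,0.5) {$Q_{1/2}$};\node at (1,0.85) {$Q_1$};
\draw[->] (2.1,0.7)--(2.5,0.7) node[midway,above] {$h$};
\begin{scope}[shift={(3.45,0)},scale=0.5]
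\fill[gray!40] (-1.5,2.6)--(-1.5,0.866) arc(120:60:1) arc(120:60:1) arc(120:60:1)--(1.5,2.6)--cycle;
\draw (-1.5,0.866) arc(120:60:1) arc(120:60:1) arc(120:60:1);
\draw (-1.6,0)--(1.6,0);
\node at (0,1.75) {$B$};
\end{scope}
\end{tikzpicture}
\caption{Left: the tree $\mathscr T'$ for $d=2$, with kites of levels $0$ and $1$. Right: a cell of $\mathscr T$, with its cusp placed at $\infty$.}
\label{tree_fig}
\end{figure}

\begin{proof}
\emph{Step 1: the Hecke tree.} The $G$-translates of the segment $[0,s(0)]$ form an $N$-regular tree $\mathscr T$, dual to the tiling. We root it at $0$. It cuts $\D$ into a locally finite family of convex closed \emph{cells}, one for each cusp of $G$. In a half-plane model with its cusp at $\infty$, a cell $B$ is the region above a periodic chain of circular arcs with no vertical tangents (Figure~\ref{tree_fig}). Parametrize the chain from left to right by $\gamma:\R\to\partial B$, at constant hyperbolic speed and with the vertices at the integers. Then
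$$
b(u+iv)=\gamma(u)+iv
$$
is a bi-Lipschitz map from the closed upper half-plane onto $B$. The group $G$ acts simply transitively on pairs consisting of a cell and one of its vertices. So each such pair has a preferred \emph{chart} $g\circ b$, with $g\in G$, that sends $0$ to the vertex. All these charts have the same dilatation.

\emph{Step 2: the $d$-adic tree.} For $m\geq0$, an \emph{interval of level $m$} is one of the form $I=[kd^{-m},(k+1)d^{-m}]$. Let $c(I)$ be the point at height $|I|$ above its midpoint. Join $c(I)$ by straight segments to the points $c(I')$ of its $d$ subintervals of the next level. If $m=0$, join it also to the root $i\infty$ by a vertical ray. The result is an $N$-regular tree $\mathscr T'\subset Y$.

It cuts the interior of $Y$ into closed \emph{kites} $Q_x$, one for each $d$-adic rational $x$ modulo $N$. The \emph{level} of $Q_x$ is the least $m\geq0$ with $d^mx\in\Z$. The lower part of $Q_x$ is the triangle with tip $x$ and other vertices $x+d^{-m}(i\pm\frac12)$. For $m\geq1$, the upper part is the triangle on the same horizontal base with top vertex $c(I)$, where $I\ni x$ has level $m-1$. For $m=0$, it is the half-strip above that base, with top vertex $i\infty$.

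With $y=\operatorname{Im}z$, put $\rho=1+\log_d(1/y)$ for $y\leq1$, and $\rho=e^{2\pi(1-y)/N}$ for $y\geq1$. A vertex $k$ edges away from the root has $\rho=k$. On a kite of level $m$ we use the coordinates $r=\rho-m\geq0$ and $\theta\in[0,1]$, where $\theta$ increases affinely from left to right along each horizontal cross-section.

\emph{Step 3: the formula.} There is a unique isomorphism $\mathscr T'\to\mathscr T$ that sends the root to the root, sends $c([0,1])$ to $s(0)$, and preserves the cyclic order of the edges at each vertex. It matches each kite $Q_x$ with a cell. Let $b_x$ be the chart of that cell based at the image of the top vertex of $Q_x$. Define
\begin{equation}\label{h_eqn}
h(z)=b_x\left(re^{i\pi\theta}\right),\qquad z\in Q_x.
\end{equation}
This is an orientation-preserving homeomorphism from the kite onto the cell. On an edge of $\mathscr T'$, the formulas from the two adjacent kites agree: each runs along the corresponding edge of $\mathscr T$ at constant speed with respect to $\rho$. So $h$ is a homeomorphism from the interior of $Y$ onto $\D$.

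\emph{Step 4: dilatation.} Up to similarity, the upper part $\{r\leq1\}$ of a kite is one of $d-1$ triangles or, in the coordinate $e^{2\pi iz/N}$, a fixed circular sector. On each of these, $z\mapsto re^{i\pi\theta}$ is bi-Lipschitz. On the lower part, $z=x+y(\theta-\frac12+i)$ with $y=d^{1-m-r}$. Hence
$$
\partial z/\partial\theta=y,\qquad \partial z/\partial r=-y\left(\theta-\tfrac12+i\right)\log d,
$$
and $z\mapsto r+i\theta$ has uniformly bounded dilatation. The map $r+i\theta\mapsto re^{i\pi\theta}$ has dilatation $\pi r\leq\pi\rho$ there. Since points and segments are removable for quasiconformal maps, $h$ is locally quasiconformal and (1) holds.

\emph{Step 5: equivariance.} Translation by $1$ and the rotation $t$ induce corresponding automorphisms of the two trees. Translation preserves $r$ and $\theta$, so \eqref{h_eqn} gives (2).

Next, $z\mapsto dz+1$ sends the intervals properly contained in $[0,1]$ to those contained in $[1,N]$, respecting order and inclusion. It thus identifies the subtree descending from $c([0,1])$ with the rest of $\mathscr T'$, taking $c([0,1])$ to the root. The half-turn $s$ does the same for the subtree of $\mathscr T$ descending from $s(0)$. Isomorphisms of ordered rooted trees are unique, so these two identifications correspond under $h$.

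The kites of level $0$ lie in $\mathfrak S$, and $z\mapsto dz$ maps those of level $1$ into $\mathfrak S$. So an interior point $z$ as in (3) lies in a kite $Q_x$ of level at least $2$, with $0<x<1$. The map $z\mapsto dz+1$ carries $Q_x$ onto $Q_{dx+1}$ and preserves $r$ and $\theta$. By the previous paragraph, $b_{dx+1}=s\circ b_x$. The cell $h(Q_x)$ lies in $D_0^0$, because all its vertices belong to the subtree descending from $s(0)$. This proves (3) in the interior.

\emph{Step 6: boundary values.} Send each tip $x$ to the cusp of $h(Q_x)$; in particular $0\mapsto1$. This is a bijection between dense subsets of two circles, and it preserves cyclic order. So it extends to a homeomorphism $h:\partial Y\to\mathbb S^1$.

Let interior points $z_k$ tend to $x\in\partial Y$. After passing to a subsequence, they lie in a single kite or in pairwise distinct kites. In the first case $x$ is the tip, $r\to\infty$, and $h(z_k)\to h(x)$. In the second case the kites shrink, so their tips $x_k$ tend to $x$. The Euclidean diameters of the cells also tend to zero, by convexity and local finiteness. Thus $h(z_k)-h(x_k)\to0$, and again $h(z_k)\to h(x)$. Hence $h$ is a homeomorphism of closed disks, and (2) and (3) hold on the boundary by continuity.
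\end{proof}

Put $e(z)=e^{2\pi iz/p}$ and $S=e(\mathfrak S)\subset\overline\D$. The set $S$ is compact, is mapped into itself by $w\mapsto w^d$, and meets the circle in the $p$-th roots of unity.

\begin{proposition}\label{H_prop}
There is a homeomorphism $H$ of $\overline\D$, locally quasiconformal in $\D$ and with $H(1)=1$, such that
$$
K_H(w)\leq C\left(1+\log\frac1{1-|w|}\right),
$$
and $A(H(w))=H(w^d)$ whenever $w^d\notin S$ or $|w|=1$.
\end{proposition}

\begin{proof}
Since $h(z+p)=\omega(h(z))$, the formula $H\circ e=\xi\circ\psi\circ h$ defines a homeomorphism. The bound follows from Lemma~\ref{tree_lem}(1). Let $j\leq\operatorname{Re}z\leq j+1$ with $0\leq j<p$, and suppose $dz\notin\mathfrak S$. By parts (2) and (3) of that lemma, $h(z)\in D_j^0$ and
$$
t^{j^*}st^{-j}(h(z))=h\bigl(d(z-j)+1+j^*\bigr)=h(dz+p-Nj)=\omega(h(dz)).
$$
Applying $\xi\circ\psi$ gives $A(H(w))=H(w^d)$ for $w=e(z)$. The finitely many remaining points of the circle are covered by continuity.
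\end{proof}

Thus $\mathfrak h:=H|_{\mathbb S^1}$ is the unique orientation-preserving conjugacy from $w^d$ to $A$ that fixes $1$.

\section{Conformal matings with polynomials}\label{mating_sec}

In this section we prove Theorem~\ref{thmA}.

\subsection{The topological model}
Let $\beta$ be the continuous extension to $\overline\D$ of a B\"ottcher map from $\D$ onto the basin of infinity. So $\beta(0)=\infty$ and $P(\beta(w))=\beta(w^d)$.

\begin{definition}\label{mating_def}
Glue $\cK(P)$ to $\overline\D$ by $\beta(w)\sim\mathfrak h(w)$ for $|w|=1$. Let $\phi:\cK(P)\to\Chat$ and $X:\overline\D\to\Chat$ be continuous, and conformal on the interiors. Suppose that they induce a homeomorphism from the glued space onto $\Chat$. Define $F$ by $F\circ\phi=\phi\circ P$ and $F\circ X=X\circ A$. If $F$ is holomorphic in the interior of its domain, it is a \emph{conformal mating} of $P$ and $A$.
\end{definition}

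The identity on $\cK(P)$ and the map $\beta\circ H^{-1}$ on $\overline\D$ identify the glued space with $\Chat$. Under this identification $P$ and $A$ become a continuous, partially defined map $f$. So a conformal mating amounts to a homeomorphism $\phi$ of $\Chat$ such that $\phi|_{\Int\cK(P)}$ and $X=\phi\beta H^{-1}|_\D$ are conformal and $F=\phi f\phi^{-1}$ is holomorphic.

Put
$$
E_0=\beta(S),\qquad E=P^{-1}(E_0),\qquad V=\beta(\{w:w^p=1\}).
$$
Then $P(E_0)\subset E_0$ and $E_0\cap\cK(P)=V$. Since $d\equiv-1\pmod p$, the finite set $V$ is a union of cycles. The compact set $E$ meets $\cK(P)$ in the finite set $P^{-1}(V)$. By Proposition~\ref{H_prop},
\begin{equation}\label{fP_eqn}
f=P\quad\text{on }\Chat\setminus E.
\end{equation}
Let $\mu$ be the Beltrami coefficient of $H\circ\beta^{-1}$ on the basin of infinity, and let $\mu=0$ on $\cK(P)$. Off $E$, the map $H\circ\beta^{-1}$ conjugates $P$ to the holomorphic map $A$. Hence $P^*\mu=\mu$ almost everywhere on $\Chat\setminus E$. Write $K=(1+|\mu|)/(1-|\mu|)$.

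\subsection{Existence}
We need two lemmas. Integrals over $\Chat$ are taken with respect to spherical area.

\begin{lemma}\label{area_lem}
$\int_{\Chat}e^{cK}<\infty$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $Z_0=\beta(\{\frac12\leq|w|<1\})$ and $Z_k=P^{-k}(Z_0)$. These sets decrease. By Proposition~\ref{H_prop}, $K\leq C(k+1)$ on $Z_k\setminus Z_{k+1}$, and $K$ is bounded off $Z_0$. So it suffices to show that $\area Z_k$ decays exponentially.

Let $L_k(a)=\sum_{P^k(z)=a}|(P^k)'(z)|^{-2}$. The compact connected set $\overline{Z_0}$ misses the closure of the critical orbits. By Koebe's distortion theorem, applied along a finite chain of disks, $\sup L_k\leq C\inf L_k$ on $\overline{Z_0}$, with $C$ independent of $k$. Therefore
$$
\area Z_k=\int_{Z_0}L_k\leq C'\int_{Z_0\setminus Z_1}L_k=C'\left(\area Z_k-\area Z_{k+1}\right),
$$
that is, $\area Z_{k+1}\leq(1-1/C')\area Z_k$.
\end{proof}

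\begin{lemma}\label{compact_lem}
Consider the quasiconformal homeomorphisms $\phi$ of $\Chat$ that fix $0,1,\infty$ and satisfy $K_\phi\leq K$ almost everywhere. These maps and their inverses form an equicontinuous family.
\end{lemma}

\begin{proof}
We work in the spherical metric. Let $(u,\lambda)$ be either $(\phi,K)$ or $(\phi^{-1},1)$. Since $|Du|^2=K_u\operatorname{Jac}u$, we have $\int|D\phi|^2/K\leq4\pi$ and $\int|D\phi^{-1}|^2\leq\int K$. So in both cases $\int|Du|^2/\lambda\leq M$, with $M$ independent of $\phi$. By Lemma~\ref{area_lem} and Jensen's inequality, the mean of $\lambda$ over any disk of radius $2^{-k}$, $k\geq1$, is at most $Ck$.

Fix $z$. Let $e_k$ be the integral of $|Du|^2/\lambda$ over the annulus $U_k$ about $z$ with radii $2^{-k-1}$ and $2^{-k}$. Some circle about $z$ in $U_k$ has an image of length at most
$$
2^{k+1}\int_{U_k}|Du|\leq2^{k+1}\Bigl(e_k\int_{U_k}\lambda\Bigr)^{1/2}\leq C'\sqrt{ke_k}.
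$$
Now $\sum e_k\leq M$, while $\sum1/k$ diverges. So for every small $\epsilon>0$ there is $\delta>0$, independent of $z$ and $\phi$, such that some circle about $z$ with radius in $[\delta,\epsilon]$ has an image of length less than $\epsilon$. This image bounds a disk of diameter at most $\epsilon$. That disk cannot be the image of the outside of the circle, which contains two of the fixed points $0,1,\infty$. Hence $\diam u(B(z,\delta))\leq\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}: existence]
Let $\mu_k=\mu$ where $K\leq k$, and $\mu_k=0$ elsewhere. By the measurable Riemann mapping theorem, there is a quasiconformal $\phi_k$ with Beltrami coefficient $\mu_k$ that fixes $0,1,\infty$. By Lemma~\ref{compact_lem}, along a subsequence $\phi_k$ and $\phi_k^{-1}$ converge uniformly to a homeomorphism $\phi$ and its inverse.

Each $\phi_k$ is conformal on $\Int\cK(P)$. On any relatively compact open subset of $\D$, the map $\phi_k\beta H^{-1}$ is conformal for large $k$, since $K_H$ is locally bounded. Thus $\phi|_{\Int\cK(P)}$ and $X=\phi\beta H^{-1}|_\D$ are conformal. In particular $F=\phi f\phi^{-1}$ is holomorphic at the interior points of its domain that lie in $X(\D)$.

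Off $E$ we have $P^*\mu=\mu$, hence $K\circ P=K$, hence $P^*\mu_k=\mu_k$. So $\phi_kP\phi_k^{-1}$ is holomorphic off $\phi_k(E)$. By \eqref{fP_eqn}, these maps converge locally uniformly to $F$ off $\phi(E)$. Therefore $F$ is holomorphic there too. Only the finitely many points of $\phi(E\cap\cK(P))$ remain, and they are removable because $F$ is continuous.
\end{proof}

\subsection{Uniqueness}
Let $\phi$ and $\hat\phi$ be homeomorphisms that define two conformal matings, normalized to fix $\infty$. Put $\Lambda=\phi(\cJ(P))$ and $\Phi=\hat\phi\circ\phi^{-1}$. Then $\Phi$ conjugates the two matings and is conformal off $\Lambda$. We must show that it is entire.

\begin{lemma}\label{square_lem}
There is a constant $C$ with the following property. For all but countably many $z\in\Lambda$, there are arbitrarily small $\ell\in2^{\Z}$ such that each closed dyadic square $Q\ni z$ of side $\ell$ satisfies
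\begin{equation}\label{square_eqn}
\ell^2\leq C\area(Q\setminus\Lambda),\qquad(\diam\Phi(Q))^2\leq C\area\Phi(\Int Q).
\end{equation}
\end{lemma}

\begin{proof}
Let $z=\phi(a)$, where the orbit of $a$ never meets $V$. This excludes countably many points. Below, \emph{definite} means bounded below independently of $a$ and $k$.

The cycles in $V$ are repelling, so the orbit of $a$ is at a definite distance from $V$ infinitely often. Recall that $E_0\cap\cJ(P)=V$. Thus for infinitely many $k$, a disk $U$ of definite radius about $P^k(a)$ misses $E_0$ and carries a univalent branch of $P^{-k}$ sending $P^k(a)$ to $a$. The images of these branches shrink to $a$. Since $P(E_0)\subset E_0$, all iterated preimages of $U$ miss $E$. By \eqref{fP_eqn}, our branch is also a branch of $f^{-k}$. Its conjugates $u$ and $\hat u$ by $\phi$ and $\hat\phi$ are therefore conformal, and $\Phi\circ u=\hat u\circ\Phi$.

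Let $z_k=\phi(P^k(a))$. By uniform continuity, there are $r,\hat r>0$, independent of $a$ and $k$, such that $u$ is defined on $B(z_k,2r)$, $\hat u$ is defined on $B(\Phi(z_k),2\hat r)$, and $\Phi(B(z_k,r))\subset B(\Phi(z_k),\hat r)$. Choose $\ell\in2^\Z$ between $r|u'(z_k)|/16$ and $r|u'(z_k)|/8$; it tends to zero as $k\to\infty$. By Koebe's theorems, $Q\subset u(B(z_k,r))$, and $u^{-1}(\Int Q)$ contains a disk of definite radius. As $\Lambda$ is compact and nowhere dense, this disk contains a disk $B'$ of definite radius that misses $\Lambda$. The set $\Phi(B')$ also contains a disk of definite radius. Now
$$
u(B')\subset Q\setminus\Lambda,\qquad\hat u(\Phi(B'))\subset\Phi(\Int Q),\qquad\Phi(Q)\subset\hat u(B(\Phi(z_k),\hat r)).
$$
The distortion theorem for $u$ and $\hat u$ gives \eqref{square_eqn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}: uniqueness]
Fix a dyadic square $Q_0$, and let $\epsilon>0$ be smaller than its side. For each point of $\Lambda$ covered by Lemma~\ref{square_lem}, choose $\ell<\epsilon$ as in that lemma. Enumerate the other points, and choose $\ell<2^{-i}\epsilon$ for the $i$-th one. The dyadic squares of side $\ell$ containing a given point number at most four, and they cover a neighborhood of it. By compactness, finitely many of the chosen squares cover $\Lambda$. Keep only the maximal ones, which have disjoint interiors, and of these only the ones inside $Q_0$. Since $\Phi$ is continuous, and holomorphic off $\Lambda$, Cauchy's theorem gives
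$$
\Bigl|\oint_{\partial Q_0}\Phi\,dz\Bigr|=\Bigl|\sum_Q\oint_{\partial Q}\Phi\,dz\Bigr|\leq4\sum_Q\ell(Q)\diam\Phi(Q).
$$
The squares chosen for the enumerated points contribute $O(\epsilon)$. By \eqref{square_eqn} and the Cauchy--Schwarz inequality, the others contribute at most
$$
4C\bigl(\area\{z:0<\dist(z,\Lambda)<2\epsilon\}\bigr)^{1/2}\bigl(\area\Phi(Q_0)\bigr)^{1/2},
$$
which tends to zero with $\epsilon$. So the integral vanishes. By Morera's theorem the homeomorphism $\Phi$ is entire, hence affine.
\end{proof}

\section{Conformal matings and rational uniformization}\label{unif_sec}

We now double the domain $\cD$ of the mating $F$ along its boundary. Put $\cK=\phi(\cK(P))$ and $\cT=X(\D)$. The boundary $\partial\cD=X(\xi(\partial\Pi))$ is a graph with $p$ edges, which lie in $\cT$. Its \emph{vertices} are the points of $\phi(V)$. The map $F$ restricts to an involution of this graph.

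\begin{lemma}\label{cactus_lem}
$\cD$ is a finite tree of closed Jordan disks $\overline{\Omega_i}$, which touch in pairs at vertices. If $\cJ(P)$ is a Jordan curve, there is only one disk.
\end{lemma}

\begin{proof}
On the Jordan curve $\xi(\partial\Pi)$, the map $X$ can identify only ideal vertices. It does so exactly when the corresponding external rays, whose angles lie in $\frac1p\Z/\Z$, land together. This never happens if $\cJ(P)$ is a Jordan curve.

In general, $P$ acts on these angles by $\theta\mapsto-\theta$, which reverses cyclic order. But $P$ is locally conformal at each point of $\cJ(P)$, so it preserves the cyclic order of the rays landing there. Hence no three of these rays land together. Since rays do not cross, the pairs that do land together are unlinked. So $\partial\cD$ is a tree of Jordan curves that touch in pairs.

For each of these curves, let $\Omega_i$ be the side that misses the connected set $\Delta=X(\xi(\Int\Pi))=\Chat\setminus\cD$. It also misses $\partial\Delta=\partial\cD$. Every edge has $\Delta$ on one side and some $\Omega_i$ on the other, so the $\Omega_i$ are all the components of $\Int\cD$.
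\end{proof}

Define
$$
\fW=\bigl(\cD\times\{1,2\}\bigr)\big/\bigl((x,1)\sim(F(x),2)\text{ for }x\in\partial\cD\bigr).
$$
Let $\eta$ exchange $(x,1)$ and $(x,2)$, and let $R(x,1)=x$ and $R(x,2)=F(x)$. Both maps are well defined and continuous, because $F\circ F=\mathrm{id}$ on $\partial\cD$. The sets
$$
\widetilde\cT=R^{-1}(\cT),\qquad\widetilde\cK=R^{-1}(\cK)=\widetilde\cK_1\cup\widetilde\cK_2,\quad\text{where }\widetilde\cK_i=\cK\times\{i\},
$$
are $\eta$-invariant and partition $\fW$. The intersection $\widetilde\cK_1\cap\widetilde\cK_2$ is the finite set of vertices.

\begin{proposition}\label{unif_prop}
$\fW$ is a finite tree of Riemann spheres joined at nodes. On it, $\eta$ is conformal and $R$ is holomorphic of degree $N$. Moreover, $\widetilde\cT$ is the disjoint union of $p$ conformal disks $\iota_j(\D)$, $0\leq j<p$, with
\begin{equation}\label{chart_eqn}
R\circ\iota_j=X\circ\xi,\qquad\eta\circ\iota_j=\iota_{j^*}\circ g_j.
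\end{equation}
If $\cJ(P)$ is a Jordan curve, then $\fW=\Chat$, and in a suitable coordinate $\eta(z)=1/z$.
\end{proposition}

\begin{proof}
For $w\in\D$, set
$$
\iota_j(w)=\begin{cases}(X\xi(w),1),&w\in D_j,\\ (X\xi g_j(w),2),&w\notin\Int D_j.\end{cases}
$$
The two formulas agree on the common side, by the definition of $\fW$. The set $\cT\cap\cD$ is the disjoint union of the sets $X\xi(D_j\cap\D)$, and $X\xi$ is injective on each $D_j\cap\D$. So $\iota_j$ is a homeomorphism onto the $j$-th pocket in the first copy of $\cD$, glued to the $j^*$-th pocket in the second. These $p$ open disks partition $\widetilde\cT$. The relations \eqref{chart_eqn} follow from $g_{j^*}g_j=\mathrm{id}$.

The maps $\iota_j$ and the two copies of $\Int\cD$ are compatible holomorphic charts on the complement of the vertices. In them, $R$ and $\eta$ are holomorphic.

The homeomorphism $F|_{\partial\cD}$ permutes the Jordan curves $\partial\Omega_i$. So each $\overline{\Omega_i}\times\{1\}$ is glued to a single disk of the second copy, forming a topological sphere. These spheres touch in the same pattern as the disks of Lemma~\ref{cactus_lem}.

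In such a sphere, a deleted disk neighborhood of a vertex is conformally an annulus $\{r<|z|<1\}$, with the vertex at the inner end. The non-constant meromorphic function $R$ has a limit at that end. If $r>0$, the reflection principle would force $R$ to be constant. Hence $r=0$, and the complex structure extends over the vertex. Each sphere is thus a Riemann sphere, and $R$ and $\eta$ extend holomorphically. By \eqref{chart_eqn}, a generic point of $\cT$ has $pn=N$ preimages under $R$. Finally, every M\"obius involution is conjugate to $1/z$.
\end{proof}

By construction, $R$ maps $\cD\times\{1\}$ homeomorphically onto $\cD$, and $F\circ R=R\circ\eta$ there. This is the rational uniformization of \cite{MM25}.

\section{Correspondences associated with conformal matings}\label{corr_sec}

It remains to read off the dynamics from \eqref{chart_eqn}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
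The set $\fC$ is the algebraic curve $R(v)=R(\eta(u))$ with the graph of $\eta$ removed. It has bi-degree $d{:}d$, and it is given by \eqref{corr_eqn} when $\fW=\Chat$. The sets $\widetilde\cT$ and $\widetilde\cK$ are $\eta$-invariant unions of fibers of $R$, so they are invariant under $\fC$.

(1) Define a conformal automorphism $\tau$ of $\widetilde\cT$ by
$$
\tau\circ\iota_j=\iota_{j+1}\quad(j<p-1),\qquad\tau\circ\iota_{p-1}=\iota_0\circ\omega^{-1}.
$$
It has order $N$, and by \eqref{chart_eqn} its orbits are the fibers of $R$. So the forward branches of $\fC$ on $\widetilde\cT$ are the maps $\tau^k\eta$, $1\leq k\leq d$. They generate $\langle\eta,\tau\rangle$, since $\tau=(\tau^2\eta)(\tau\eta)^{-1}$. Thus the grand orbits of $\fC$ are the orbits of this group.

Define $\pi:\widetilde\cT\to\D$ by $\pi\circ\iota_j=t^{-j}\circ\psi^{-1}$. From the definitions of $g_j$ and $\tau$ we get
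$$
\pi\circ\eta=s\circ\pi,\qquad\pi\circ\tau=t^{-1}\circ\pi.
$$
So $s\mapsto\eta$, $t\mapsto\tau^{-1}$ defines an action of $G=\langle s\rangle\ast\langle t\rangle$ on $\widetilde\cT$ for which $\pi$ is equivariant. This action is faithful and properly discontinuous, because the action on $\D$ is.

The group permutes the disks $\iota_j(\D)$ transitively, and in the charts $\iota_j$ it acts by elements of $\Gamma$. The elements $\tau^{-p}$ and $\tau^{-j^*}\eta\tau^j$ preserve $\iota_0(\D)$, where they act as the generators $\omega$ and $g_j$ of $\Gamma$. Hence $\widetilde\cT/\fC\cong\D/\Gamma\cong\Sigma$.

(2) For $x\in\cK$ we have $R(F(x),1)=R(x,2)$. The points $(F(x),1)$ and $(x,2)$ are distinct unless $x$ is a vertex, and $\cK$ has no isolated points. Therefore $(x,1)\mapsto(F(x),1)$ is a forward branch of $\fC$ on $\widetilde\cK_1$, and $(x,2)\mapsto(F(x),2)$ is a backward branch on $\widetilde\cK_2$. Both are conjugate to $P|_{\cK(P)}$ by $\phi$.
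\end{proof}

\section{A Bers slice}\label{bers_sec}

We finish with Theorem~\ref{thmC}. Let $P(z)=z^d$ and $\beta(w)=1/w$. The space $\mathrm{Teich}(\Sigma)$ is the quotient of the unit ball of $\Gamma_0$-invariant Beltrami coefficients $\nu$ on $\D$. Two coefficients are equivalent when the maps $\psi_\nu$ agree on $\mathbb S^1$ up to a M\"obius map, and the quotient map has local holomorphic sections. Counting punctures and cone points gives $L=\lfloor\frac{p-1}2\rfloor$ if $n>1$, and $L=\lfloor\frac{p-1}2\rfloor-1$ if $n=1$. A subscript $\nu$ marks the objects built from $\psi_\nu$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
\emph{Normal form.} Choose the coordinate on $\fW$ in which $(\phi(0),1)$, $(\phi(0),2)$ and the vertex $(\phi(1),1)$ are $\infty$, $0$ and $1$. Then $\eta(z)=1/z$. Normalize the mating so that $R(z)=z+O(1)$ at $\infty$. Fix the remaining translation by requiring $X(0)=0$ if $n>1$, and $R(z)=z+O(1/z)$ if $n=1$. The only other pole of $R$ is at $0$, and it has order $d$. Together with \eqref{chart_eqn}, this gives
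$$
R(z)=z\,a(1/z)^n,\qquad R'(z)=a(1/z)^{n-1}q(1/z),
$$
where $a(u)=\sum a_ku^k$ has degree $p$, $a_0=1$, and $q(u)=\sum(1-nk)a_ku^k$.

Near each of the $p$ vertices $x_j\in\fW$, the map $R$ sends distinct points of $\widetilde\cK_1$ and $\widetilde\cK_2$ to the same point. So the vertices are critical, and $q(u)=\prod(1-x_ju)$. They form an $\eta$-invariant set containing $1$, whence $u^pq(1/u)=-q(u)$. If $n=1$, the linear coefficient of $q$ also vanishes. Exactly $L$ coefficients of $q$ remain free. They determine $R$ and serve as coordinates on $\C^L$.

\emph{Holomorphy.} Push $\nu$ forward by $X_0\circ\xi$ and extend by zero, to obtain an $F_0$-invariant coefficient $\hat\nu$. Straightening $\hat\nu$ conjugates $F_0$ to the mating $F_\nu$. The induced map $\chi_\nu:\fW_0\to\fW_\nu$ is the quasiconformal homeomorphism with coefficient $R_0^*\hat\nu$ that fixes $0,1,\infty$. By the Ahlfors--Bers theorem \cite{AB60}, the vertices $\chi_\nu(x_j)$, and hence $q$, depend holomorphically on $\nu$.

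Suppose that $\psi_{\nu'}=M\psi_\nu$ on $\mathbb S^1$, with $M$ M\"obius. Then $\sigma=(M\psi_\nu)^{-1}\psi_{\nu'}$ is the identity on $\mathbb S^1$, so it moves points of $\D$ a bounded hyperbolic distance. Transplant it to each disk $\iota_j(\D)\subset\fW_0$ and extend by the identity. This gives a homeomorphism $\tilde\sigma$. We apply the gluing lemma of Bers and Rickman \cite[Lemma~2]{DH85}: a homeomorphism of $\Chat$ that is the identity on a compact set and quasiconformal off it is quasiconformal, with zero Beltrami coefficient almost everywhere on that set. It follows that $\chi_{\nu'}=\chi_\nu\circ\tilde\sigma$, so the vertices agree. Thus $q$ descends to a holomorphic map $\mathrm{Teich}(\Sigma)\to\C^L$.

\emph{Injectivity.} Suppose $R_\nu=R_{\nu'}$. Then $F_\nu=F_{\nu'}$ near $\infty$. The maps $\phi_\nu$ and $\phi_{\nu'}$ both conjugate $z^d$ to this germ, so they differ by a rotation, first near $0$ and then on $\overline\D$. Both send $1$ to $R_\nu(1)$, so they coincide on $\overline\D$. Hence $M=X_{\nu'}^{-1}X_\nu$ is an automorphism of $\D$ with $M\mathfrak h_\nu=\mathfrak h_{\nu'}$, that is, $M\xi\psi_\nu=\xi\psi_{\nu'}$ on $\mathbb S^1$. If $n=1$, this says that $\nu$ and $\nu'$ are equivalent. If $n>1$, then $M$ fixes $0$ and $1$, so $M=\mathrm{id}$ and $\psi_\nu=\psi_{\nu'}$ on $\mathbb S^1$.

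Finally, an injective holomorphic map between complex manifolds of the same dimension is biholomorphic onto an open set.
\end{proof}

\end{document}
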